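\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{remark}{Remark}

\title[]{A short proof of the degenerate bifurcation of rotating patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hmidi and Mateu on doubly-connected rotating patches for the planar Euler equations. At a double eigenvalue of the annulus, two-fold V-states bifurcate transcritically if the inner radius avoids an explicit sequence, whereas $m$-fold V-states with $m\geq3$ do not bifurcate. The proof uses the fact that the stream function is explicit when the boundaries carry only two harmonics. The binomial formula then supplies every coefficient that is needed, and no derivative of a singular integral has to be computed.
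\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns steadily rotating solutions of the incompressible Euler equations in the plane. For the vorticity $\omega$ and the complex velocity $v$, these equations read
$$
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v(t,z)=\frac{i}{2\pi}\int_\CC\frac{\omega(t,\xi)}{\overline z-\overline\xi}\,dA(\xi).
$$
By Yudovich's theorem \cite{Y}, the characteristic function of a bounded domain $D$ evolves into that of a domain $D_t$. One calls $D$ a rotating patch, or V-state, with angular velocity $\Omega$ if $D_t=e^{it\Omega}D$. It is $m$-fold if it is invariant under the rotation of angle $2\pi/m$. Discs and Kirchhoff's ellipses are the classical examples. V-states of higher symmetry were found numerically by Deem and Zabusky \cite{DZ}, and Burbea \cite{B} obtained them by bifurcation from the disc; see also \cite{HMV}.

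Bifurcation from the annulus $\mathbb{A}_b=\{b<|z|<1\}$ was studied by de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV}. Set
\begin{equation}\label{Delta}
p_n\triangleq\frac{n(1-b^2)}{2}-1,\qquad \Delta_n\triangleq p_n^2-b^{2n},\qquad \Omega_*\triangleq\frac{1-b^2}{4},
\end{equation}
and for $m\geq3$ let $b_m$ be the only root in $]0,1[$ of the equation $p_m=b^m$. Using the theorem of Crandall and Rabinowitz \cite{CR}, they showed that for $b<b_m$ a curve of $m$-fold V-states leaves $\mathbb{A}_b$ at each of the angular velocities $\Omega_m^\pm=\Omega_*\pm\frac{1}{2m}\sqrt{\Delta_m}$. These two values merge, and transversality is lost, when $\Delta_m=0$. This happens for every $b$ if $m=2$, and for $b=b_m$ if $m\geq3$.

The degenerate cases were treated by Hmidi and Mateu \cite{HM}, whose setting we keep. All the V-states below have the form $D=D_1\setminus\overline{D_2}$, where the exterior conformal mapping of $D_j$ is
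\begin{equation}\label{conf}
\phi_j(w)=r_jw\Big(1+\sum_{k\geq1}\frac{a_{j,k}}{w^{km}}\Big),\qquad a_{j,k}\in\RR,\quad r_1=1,\quad r_2=b.
\end{equation}
The distance from $D$ to $\mathbb{A}_b$ is measured by the norms of $\phi_j-r_j\,\mathrm{Id}$ in $C^{1+\alpha}$ of the unit circle, for a fixed $\alpha\in]0,1[$. Our purpose is to give a simpler proof of their result.

\begin{mainthm}[Hmidi and Mateu \cite{HM}]
Let $b\in]0,1[$.
\begin{enumerate}
\item If $b\notin\{b_{2n},\,n\geq2\}$, then two-fold doubly-connected V-states bifurcate from $\mathbb{A}_b$ at the angular velocity $\Omega_*$, and the bifurcation is transcritical. More precisely, the two-fold V-states with $(\Omega,D)$ close to $(\Omega_*,\mathbb{A}_b)$ consist of the annulus and of two real-analytic curves, parametrized by $t=a_{2,1}$, along which
$$
\Omega=\Omega_*\mp\tfrac14\,b(1-b^2)\,t+O(t^2).
$$
\item If $b=b_m$ with $m\geq3$, then $m$-fold V-states do not bifurcate: the annulus is the only one with $(\Omega,D)$ close to $(\Omega_*,\mathbb{A}_b)$.
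\end{enumerate}
\end{mainthm}

\begin{remark}
As in \cite{HM}, the second assertion is local in $\Omega$ and the radii $r_j$ are prescribed. Both restrictions are necessary. By \cite{HHMV}, $2m$-fold V-states, which are in particular $m$-fold, leave $\mathbb{A}_{b_m}$ at $\Omega_{2m}^\pm$, and $m$-fold V-states leave $\mathbb{A}_b$ for every $b<b_m$.
\end{remark}

\begin{remark}
Hmidi and Renault \cite{HR} extended the computations of \cite{HM} to $b$ slightly smaller than $b_m$, where the two branches form a loop. Wang, Xu and Zhou \cite{WXZ} obtained two-fold V-states for the excluded radii $b_4,b_6,b_8$, using derivatives of the reduced equation up to order five. We do not address these questions.
\end{remark}

Let us explain where the simplification lies. The proof in \cite{HM} starts with a Lyapunov-Schmidt reduction. It then expresses the Hessian of the reduced equation through second and third derivatives of singular contour integrals, and evaluates these one at a time by residues. This takes up most of that paper. We keep the reduction, but need neither the Hessian formulae nor those derivatives. Only the terms $k=1,2$ of \eqref{conf} matter at the relevant order. When the other terms are absent, the potential of $D_j$ is a polynomial inside $D_j$, which can be written down by inspection, and the potential of $D_2$ on the outer boundary is a convergent multipole series. A single application of the binomial formula, valid for all $m$, $b$ and $\Omega$, then gives both the linearized operator and the nonlinear terms. With $\mu=2(\Omega_*-\Omega)$, the nontrivial solutions turn out to be those of
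$$
m^2\mu^2=\varepsilon\,t^2c(\mu,t),
$$
where $\varepsilon=1$ for $m=2$, $\varepsilon=-1$ for $m\geq3$, and $c(0,0)$ is a visibly positive combination of two squares. Both assertions can be read from this equation.

The tools are not new. The splitting of $\overline z$ along an interface into two holomorphic parts, and the resulting forms of the two boundary equations, are due in this context to Hmidi, Mateu and Verdera \cite[Section 3]{HMV2}, who applied them to ellipses. The polynomial in \eqref{P} is an instance of the expansion of the Cauchy transform in Faber polynomials, used for simply-connected V-states in \cite[Chapter 4]{H}. Computing moments from the coefficients of a conformal mapping is classical in the theory of Hele-Shaw flows \cite{R}. Our contribution is to show that these devices reduce the degenerate problem to a short algebraic calculation. Besides basic complex and functional analysis, the proof relies only on Privalov's theorem: the conjugate function operator is bounded on $C^\alpha$ of the circle for $0<\alpha<1$, see \cite[Chapter III]{Z}.

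Section \ref{S2} sets up the equations, and Section \ref{S3} contains the calculation with two harmonics. The reduced equation is derived in Section \ref{S4} and solved in Section \ref{S5}.

\vspace{0.3cm}
{\bf Notation.}
We write $\TT$ for the unit circle, $\fint$ for $\frac1{2i\pi}\int$ along a positively oriented curve, and $e_n(w)=\Im(\overline w^n)$. Given $m\geq2$ and $b\in]0,1[$, we set
$$
B\triangleq b^2,\qquad q\triangleq b^m,\qquad \nu\triangleq\frac{m(m-1)}2,\qquad \zeta\triangleq w^{-m}.
$$
For a function $U$ on $\TT$, the coefficient of $\zeta^k$ in its Fourier series is denoted by $\langle U\rangle_k$. Analytic means real-analytic.

\section{Preliminaries}\label{S2}

\subsection{Boundary equations}
Let $\Gamma_j=\partial D_j$. By the Cauchy-Pompeiu formula,
$$
I_j(z)\triangleq\fint_{\Gamma_j}\frac{\overline z-\overline\xi}{z-\xi}\,d\xi=-\frac1\pi\int_{D_j}\frac{dA(\xi)}{z-\xi},
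$$
both integrals being continuous on $\CC$. The velocity of the patch therefore satisfies $\overline v=\frac i2I$, with $I=I_1-I_2$. The patch rotates with angular velocity $\Omega$ exactly when $v-i\Omega z$ is tangent to both curves, and $w\phi_j'(w)$ is normal to $\Gamma_j$. With $\lambda\triangleq1-2\Omega$ and $\phi_j=r_j\,\mathrm{Id}+f_j$, we arrive at the equation $G(\lambda,f)=0$ of \cite{HHMV,HM}, where
\begin{equation}\label{G}
G_j(\lambda,f)(w)\triangleq\Im\Big\{\Big((1-\lambda)\overline{\phi_j(w)}+I(\phi_j(w))\Big)\,w\,\phi_j'(w)\Big\},\qquad j=1,2.
\end{equation}

\subsection{Function spaces and regularity}
The spaces corresponding to \eqref{conf} are
\begin{align*}
X_m&=\Big\{f\in C^{1+\alpha}(\TT)^2,\ \ f_j=r_j\sum_{k\geq1}a_{j,k}\,\overline w^{km-1},\ a_{j,k}\in\RR\Big\},\\
Y_m&=\Big\{g\in C^{\alpha}(\TT)^2,\ \ g_j=\sum_{k\geq1}g_{j,k}\,e_{km},\ g_{j,k}\in\RR\Big\}.
\end{align*}
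The terms of index $k$ will be called the $k$-th harmonic. For small $f\in X_m$, the curves $\Gamma_j=\phi_j(\TT)$ are nested Jordan curves, and by the argument principle $\phi_j$ maps $\{|w|>1\}$ conformally onto the exterior of $\Gamma_j$. The next lemma is known, see \cite[Section 2]{WXZ}, and has a short direct proof.

\begin{lemma}\label{analytic}
For $\lambda\in\RR$ and $f$ in a neighborhood of $0$ in $X_m$, the map $G$ is analytic with values in $Y_m$.
\end{lemma}

\begin{proof}
Let $\delta h(w,\tau)=\frac{h(w)-h(\tau)}{w-\tau}$. Near the diagonal, $\delta h$ is a fixed smooth function times the mean of the angular derivative of $h$ over the arc from $\tau$ to $w$. Hence $\delta$ is bounded from $C^{1+\alpha}(\TT)$ to the Banach algebra $C^\alpha(\TT^2)$. Now
$$
I_j(\phi_j(w))=\fint_\TT\frac{\delta\overline{\phi_j}(w,\tau)}{r_j+\delta f_j(w,\tau)}\,\phi_j'(\tau)\,d\tau,
$$
and for small $f$ the denominator is invertible in this algebra. So is the denominator $\phi_j(w)-\phi_l(\tau)$ in $I_l(\phi_j(w))$ for $l\neq j$. Products, inversion, complex conjugation and integration in $\tau$ are analytic operations, so $G_j$ is analytic with values in $C^\alpha(\TT)$. Finally, the symmetries of $D$ give $G_j(\overline w)=-G_j(w)$ and $G_j(e^{2i\pi/m}w)=G_j(w)$.
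\end{proof}

\section{Patches with two harmonics}\label{S3}

In this section $m\geq2$ and $b\in]0,1[$ are arbitrary, and
\begin{equation}\label{two}
\phi_j(w)=r_j\,w\,u_j,\qquad u_j=1+x_j\zeta+y_j\zeta^2,\qquad |x_j|\leq\rho,\quad|y_j|\leq\rho^2,
\end{equation}
with real $x_j,y_j$ and small $\rho$. We introduce the matrices
$$
M_n(\lambda)\triangleq\begin{pmatrix}n(\lambda-B)-1&b^nB\\-b^n&(n\lambda-n+1)B\end{pmatrix}.
$$

\begin{proposition}\label{expansion}
Let $f$ be given by \eqref{two}, and let $g_{j,k}$ be the coefficients of $G(\lambda,f)$. Then, locally uniformly in $\lambda$,
\begin{align*}
\begin{pmatrix}g_{1,1}\\g_{2,1}\end{pmatrix}&=M_m(\lambda)\begin{pmatrix}x_1\\x_2\end{pmatrix}+\begin{pmatrix}R_1\\R_2\end{pmatrix}+O(\rho^4),\\
\begin{pmatrix}g_{1,2}\\g_{2,2}\end{pmatrix}&=M_{2m}(\lambda)\begin{pmatrix}y_1\\y_2\end{pmatrix}+\begin{pmatrix}mB(x_1-qx_2)^2\\0\end{pmatrix}+O(\rho^4),
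\end{align*}
where
\begin{align*}
R_1&=(m\lambda-1)x_1y_1-(m-1)qBx_2y_2+\nu\big(2Bx_1x_2^2-x_1^3-qBx_2^3\big),\\
R_2&=\big((2m-1)qx_1-mq^2x_2\big)y_1+\big((m\lambda-m+1)Bx_2-mqx_1\big)y_2+\nu\big(Bx_2^3-qx_1x_2^2\big).
\end{align*}
The sum of the remaining harmonics of $G(\lambda,f)$ is $O(\rho^3)$ in $Y_m$.
\end{proposition}

\begin{proof}
{\bf The stream function.} On $\TT$ we have $\overline{\phi_j}/r_j=y_jw^{2m-1}+x_jw^{m-1}+w^{-1}$. Up to negative powers of $w$, the function $(\phi_j/r_j)^{m-1}$ equals $w^{m-1}$, and $(\phi_j/r_j)^{2m-1}$ equals $w^{2m-1}+(2m-1)x_jw^{m-1}$. So if
\begin{equation}\label{P}
P_j(z)\triangleq r_j\Big[x_j\big(1-(2m-1)y_j\big)(z/r_j)^{m-1}+y_j(z/r_j)^{2m-1}\Big],
\end{equation}
then $\overline{\phi_j}-P_j\circ\phi_j$ contains only negative powers of $w$. In other words, $\overline z-P_j(z)$ extends from $\Gamma_j$ to a holomorphic function outside $D_j$ which vanishes at infinity. Cauchy's formula gives
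$$
I_j(z)=P_j(z)-\overline z,\qquad z\in\overline{D_j}.
$$
Near $\Gamma_1$ we expand $1/(z-\xi)$, $\xi\in\Gamma_2$, in a geometric series. By the $m$-fold symmetry,
$$
I_2(z)=-\sum_{n\geq0}\frac{V_n}{z^{nm+1}},\qquad V_n\triangleq\fint_{\Gamma_2}\overline\xi\,\xi^{nm}\,d\xi.
$$
It follows that $(1-\lambda)\overline z+I(z)=-\partial_zU_j(z)$ on $\Gamma_j$, where
\begin{align*}
U_1&=\lambda|z|^2-H_1-V_0\log|z|^2+\sum_{n\geq1}\frac{V_n}{nm}\,2\Re z^{-nm},\\
U_2&=(\lambda-1)|z|^2+H_2-H_1,\\
H_j&=r_j^2\Big[\frac{x_j\big(1-(2m-1)y_j\big)}{m}\,2\Re(z/r_j)^m+\frac{y_j}{2m}\,2\Re(z/r_j)^{2m}\Big].
\end{align*}
Thus \eqref{G} becomes $G_j(e^{i\theta})=\frac12\frac{d}{d\theta}U_j(\phi_j(e^{i\theta}))$. Since $U_j\circ\phi_j$ is even in $\theta$ and $e_n=-\sin n\theta$,
\begin{equation}\label{coef}
g_{j,k}=km\,\langle U_j\circ\phi_j\rangle_k.
\end{equation}

{\bf The moments.} For $u=1+x\zeta+y\zeta^2$ as in \eqref{two} and fixed integers $s$ and $k\geq0$, the binomial formula gives
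\begin{equation}\label{binom}
u^s=1+sx\,\zeta+\Big(sy+\frac{s(s-1)}2x^2\Big)\zeta^2+\cdots,\qquad\langle u^s\rangle_k=O(\rho^k).
\end{equation}
Let $s=nm+1$. Integrating by parts and substituting $\xi=\phi_2(w)$, we find
$$
V_n=-\frac1s\fint_{\Gamma_2}\xi^s\,d\overline\xi=\frac{Bq^n}{s}\Big(\langle u_2^s\rangle_n-(m-1)x_2\langle u_2^s\rangle_{n+1}-(2m-1)y_2\langle u_2^s\rangle_{n+2}\Big).
$$
Hence $V_n=O(\rho^n)$ and, up to $O(\rho^4)$,
\begin{equation}\label{V}
\begin{gathered}
V_0=B\big(1-(m-1)x_2^2\big),\qquad V_1=qBx_2\big(1-(m-1)y_2-\nu x_2^2\big),\\
V_2=q^2B\big(y_2+mx_2^2\big).
\end{gathered}
\end{equation}

{\bf The first two harmonics.} Put $Z=wu$, so that $|Z|=|u|$ and $Z^{nm}=\zeta^{-n}u^{nm}$ on $\TT$. From \eqref{binom} and the series of $\log u$ we read the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
U&\langle U\rangle_1&\langle U\rangle_2\\\hline
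|Z|^2&x(1+y)&y\\
\log|Z|^2&x&y-x^2/2\\
2\Re Z^{m}&1+my+\nu x^2&O(\rho^3)\\
2\Re Z^{2m}&2mx+O(\rho^3)&1+O(\rho^4)\\
2\Re Z^{-m}&1&-mx\\
2\Re Z^{-2m}&0&1
\end{array}
$$
Note also that $\langle\Re Z^{-nm}\rangle_k=0$ for $n>k\geq1$. We apply \eqref{coef} with $z=wu_1$ on $\Gamma_1$ and $z=bwu_2$ on $\Gamma_2$, keeping the terms in the order in which they appear in $U_j$. Up to $O(\rho^4)$,
\begin{align*}
g_{1,1}&=m\lambda x_1(1+y_1)-x_1(1+y_1+\nu x_1^2)-mV_0x_1+V_1,\\
g_{2,1}&=m(\lambda-1)Bx_2(1+y_2)+Bx_2(1+y_2+\nu x_2^2)\\
&\qquad-qx_1\big(1-(2m-1)y_1+my_2+\nu x_2^2\big)-mq^2x_2y_1,\\
g_{1,2}&=2m\lambda y_1-y_1-mV_0(2y_1-x_1^2)-2mV_1x_1+V_2,\\
g_{2,2}&=2m(\lambda-1)By_2+By_2-q^2y_1.
\end{align*}
Inserting \eqref{V} yields the stated formulae.

{\bf The remaining harmonics.} Fix $k\geq3$. We have $\langle|Z|^2\rangle_k=0$ and $\langle\log|Z|^2\rangle_k=O(\rho^k)$. For $n\leq k$, the coefficient of $\Re z^{\pm nm}$ in $U_j$ is $O(\rho^n)$, while $\langle\Re Z^{\pm nm}\rangle_k=O(\rho^{k-n})$. The terms with $n>k$ do not contribute. Therefore $g_{j,k}=O(\rho^3)$, which means that the Taylor series of $g_{j,k}$ in $(x,y)$ contains none of the monomials $1,\,x_l,\,x_lx_{l'},\,y_l$. By Lemma \ref{analytic}, the sum of the harmonics $k\geq3$ is an analytic function of $(\lambda,x,y)$ with values in $Y_m$. Its Taylor series lacks the same monomials, so it is $O(\rho^3)$.
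\end{proof}

\section{Reduced bifurcation equation}\label{S4}

From now on we are in one of the two cases of the Main theorem:
$$
m=2,\quad b\notin\{b_{2n},\,n\geq2\},\quad\varepsilon\triangleq1,\qquad\hbox{or}\qquad m\geq3,\quad b=b_m,\quad\varepsilon\triangleq-1.
$$
In both cases $p_m=-\varepsilon q$. We write $\lambda=\lambda_*+\mu$, where $\lambda_*\triangleq1-2\Omega_*=\frac{1+B}2$. Then by \eqref{Delta},
\begin{equation}\label{M}
M_n(\lambda)=\begin{pmatrix}n\mu+p_n&b^nB\\-b^n&(n\mu-p_n)B\end{pmatrix},\qquad\det M_n(\lambda)=B\big(n^2\mu^2-\Delta_n\big).
\end{equation}

\subsection{Linearized operator}
Let $\LL_\lambda\triangleq\partial_fG(\lambda,0)$. Proposition \ref{expansion}, applied with $y=0$ and with $km$ in place of $m$, shows that $G(\lambda,0)=0$ and that
\begin{equation}\label{L}
\LL_\lambda f=\sum_{k\geq1}M_{km}(\lambda)\begin{pmatrix}a_{1,k}\\a_{2,k}\end{pmatrix}e_{km}
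\end{equation}
when $f$ is a finite sum. This formula, first found in \cite{HHMV}, extends to all $f\in X_m$. Indeed, the Fej\'er means of $f$ converge in $C^{1+\alpha/2}$, and Lemma \ref{analytic} holds with that exponent as well.

\begin{lemma}\label{invert}
For $\lambda$ close to $\lambda_*$, the operator $\LL_\lambda$ is an isomorphism, with uniformly bounded inverse, between the subspaces of $X_m$ and $Y_m$ on which the first harmonic vanishes.
\end{lemma}

\begin{proof}
By continuity it suffices to take $\lambda=\lambda_*$. According to \eqref{M} and \eqref{L},
$$
\LL_{\lambda_*}f=\tfrac{1-B}{2}\big(-\Im f_1',\ b\Im f_2'\big)+\mathcal Kf,
$$
where $\mathcal Kf$ consists of constant multiples of $\Im(\overline wf_j)$ and of a Fourier multiplier with exponentially decaying symbol. On the subspaces in question, the first term is an isomorphism by Privalov's theorem, and $\mathcal K$ is compact because it is bounded into $C^{1+\alpha}$. By the Fredholm alternative, we only have to check that $\Delta_n\neq0$ for $n=km$ with $k\geq2$. If $m\geq3$, then
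\begin{equation}\label{positive}
p_n>p_m=b^m>b^n,\qquad\hbox{so that}\qquad\Delta_n>0.
\end{equation}
If $m=2$, then $p_n+b^n=k(1-B)-(1-B^k)>0$, and $p_n-b^n\neq0$ since $b\neq b_{2k}$.
\end{proof}

\subsection{Lyapunov-Schmidt reduction}
We take $t\triangleq a_{2,1}$ as a parameter and require all the coefficients of $G(\lambda_*+\mu,f)$ to vanish, except $g_{2,1}$. At the origin, the derivative of this system with respect to the other components of $f$ has two diagonal blocks: the number $p_m\neq0$, acting on $a_{1,1}$, and the isomorphism of Lemma \ref{invert}. By the implicit function theorem, its small solutions are exactly the values of an analytic map $f=f(\mu,t)$, and $f(\mu,0)=0$. Denote by $F(\mu,t)$ the remaining coefficient $g_{2,1}$ of $G(\lambda_*+\mu,f(\mu,t))$. Near $(\lambda_*,0)$, the equation $G(\lambda,f)=0$ is then equivalent to
\begin{equation}\label{reduced}
f=f(\mu,t)\qquad\hbox{and}\qquad F(\mu,t)=0.
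\end{equation}

\begin{proposition}\label{normal}
There is a function $c$, analytic near $(0,0)$, such that
$$
(m\mu-\varepsilon q)\,F(\mu,t)=B\,t\,\Big(m^2\mu^2-\varepsilon\,t^2c(\mu,t)\Big).
$$
Moreover, with $\kappa\triangleq m(B-\varepsilon q)^2$,
\begin{equation}\label{c}
c(0,0)=q\Big(\nu(1-B)^2+\frac{p_{2m}}{\Delta_{2m}}\,\kappa^2\Big)>0.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Reduction to two harmonics.} The estimates in this step are uniform for small $\mu$. Let $x_j=a_{j,1}$ and $y_j=a_{j,2}$ be the first coefficients of $f=f(\mu,t)$, so that $x_2=t$, and let $h$ be the sum of its harmonics $k\geq3$. Since $f=O(t)$, we have $G(\lambda,f)=\LL_\lambda f+O(t^2)$. The harmonics $k\geq2$ of the left-hand side vanish, so $y_j$ and $h$ are $O(t^2)$ by Lemma \ref{invert}. Thus Proposition \ref{expansion} applies to $f-h$ with $\rho=O(|t|)$. By the mean value theorem,
$$
G(\lambda,f)=G(\lambda,f-h)+\LL_\lambda h+O\big(|t|\,\|h\|\big).
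$$
The harmonics $k\geq3$ of this identity give $\LL_\lambda h=O(t^3)$, whence $h=O(t^3)$. Its first two harmonics then become
\begin{align}
\begin{pmatrix}0\\F\end{pmatrix}&=\begin{pmatrix}m\mu-\varepsilon q&qB\\-q&(m\mu+\varepsilon q)B\end{pmatrix}\begin{pmatrix}x_1\\t\end{pmatrix}+\begin{pmatrix}R_1\\R_2\end{pmatrix}+O(t^4),\label{first}\\
\begin{pmatrix}0\\0\end{pmatrix}&=M_{2m}(\lambda)\begin{pmatrix}y_1\\y_2\end{pmatrix}+\begin{pmatrix}mB(x_1-qt)^2\\0\end{pmatrix}+O(t^4).\label{second}
\end{align}
Multiplying \eqref{first} by the row $(q,\ m\mu-\varepsilon q)$ removes the term linear in $x_1$ and leaves
\begin{equation}\label{elim}
(m\mu-\varepsilon q)F-Bm^2\mu^2t=qR_1+(m\mu-\varepsilon q)R_2+O(t^4).
\end{equation}
The left-hand side is analytic and the right-hand side is $O(t^3)$. So their common value has the form $-\varepsilon Bt^3c(\mu,t)$ with $c$ analytic.

{\bf Computation of $c(0,0)$.} Take $\mu=0$. The first row of \eqref{first}, followed by Cramer's rule in \eqref{second}, gives
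$$
x_1=\varepsilon Bt+O(t^3),\qquad y_1=-\frac{p_{2m}}{\Delta_{2m}}\,\kappa Bt^2+O(t^4).
$$
Since $m\lambda_*-1=mB-\varepsilon q$ and $m\lambda_*-m+1=\varepsilon q$, we have, up to $O(t^4)$,
\begin{align*}
\varepsilon R_1&=\big(mB^2-\varepsilon qB\big)\,ty_1-\varepsilon(m-1)qB\,ty_2+\nu\big(2B^2-B^3-\varepsilon qB\big)t^3,\\
R_2&=\big((2m-1)\varepsilon qB-mq^2\big)\,ty_1-\varepsilon(m-1)qB\,ty_2+\nu\big(B-\varepsilon qB\big)t^3.
\end{align*}
On subtracting, the terms in $y_2$ cancel and two squares appear:
$$
R_2-\varepsilon R_1=\nu B(1-B)^2t^3-\kappa\,ty_1+O(t^4).
$$
By \eqref{elim}, $Bt^3c(0,0)=q(R_2-\varepsilon R_1)+O(t^4)$, which proves the equality in \eqref{c}. If $m=2$, then $q=B$ and $\kappa=0$. If $m\geq3$, then $p_{2m}$ and $\Delta_{2m}$ are positive by \eqref{positive}. In both cases $c(0,0)>0$.
\end{proof}

\begin{remark}
Formula \eqref{c} agrees with \cite[Proposition 3]{HM}, where the amplitude is $bt$. For $m\geq3$, the relation $mb^2=m-2-2b^m$ shows that the five-term constant $\widehat\gamma_m$ found there factors as $m(b^2+b^m)^2(1+2b^m)/b=\kappa\,p_{2m}/b$.
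\end{remark}

\section{Proof of the Main theorem}\label{S5}

\begin{proof}
The value $t=0$ in \eqref{reduced} gives the annulus. For $t\neq0$ the mapping $\phi_2$ is not affine, so $\Gamma_2$ is not a circle. By Proposition \ref{normal}, the nontrivial $m$-fold V-states near $(\Omega_*,\mathbb{A}_b)$ therefore correspond exactly to the small solutions of
\begin{equation}\label{final}
m^2\mu^2=\varepsilon\,t^2c(\mu,t),\qquad t\neq0.
\end{equation}

{\bf (1)} Here $m=2$, $\varepsilon=1$ and $c(0,0)=b^2(1-b^2)^2$. Equation \eqref{final} splits into the two equations $2\mu=\pm t\sqrt{c(\mu,t)}$. By the implicit function theorem, each of them defines near the origin a single analytic curve
$$
\mu=\mu_\pm(t)=\pm\tfrac12\,b(1-b^2)\,t+O(t^2).
$$
The V-states $f(\mu_\pm(t),t)$ pass through the annulus at $t=0$, and their angular velocity is $\Omega_*-\frac12\mu_\pm(t)$. It crosses $\Omega_*$ with nonzero speed, so the bifurcation is transcritical. The rotation of angle $\pi/2$ preserves $\Omega$ and changes $t$ into $-t$, hence it exchanges the two curves, as observed in \cite{HM}.

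{\bf (2)} Here $\varepsilon=-1$ and $c>0$ near the origin. The right-hand side of \eqref{final} is negative, so this equation has no small solution.
\end{proof}

\end{document}
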